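\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{definition}{Definition}

\title{Absolutely Normal Numbers in Nearly Linear Time\\ by Periodic Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A real number is {\sl absolutely normal\/} if, in each base $b\ge 2$,
each string of $m$ digits occurs in its expansion with limiting
frequency $b^{-m}$. Lutz and Mayordomo proved that the bits of such a
number can be generated online, the first $n$ of them in
$n\polylog n$ steps. This paper gives a short, elementary proof of
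their theorem. The algorithm repeatedly doubles the number of known
bits. To do so it adds, for each of a few bases $b$, a small number
whose base-$b$ expansion repeats one short word. It tries all choices
of these words and keeps the choice that gives the most balanced
digits. The only outside result needed is fast integer arithmetic.
\end{abstract}

{\bf Keywords:} computational complexity, derandomization, nearly
linear time, normal numbers, periodic expansions

\section{Introduction}\label{sec:intro}

Normal numbers go back to Borel's paper of 1909 \cite{Borel}. A real
number is {\sl normal\/} in base $b\ge 2$ if, for all $m\ge1$, each
string of $m$ digits has limiting frequency $b^{-m}$ in its base-$b$
expansion. It is {\sl absolutely normal\/} if this holds in all bases
at once. Borel showed that the exceptions form a set of measure $0$,
yet none of the familiar irrational constants is known to be normal in
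even one base. See \cite{Bugeaud} for background.

The known examples are therefore made to order, and one may ask how
quickly their digits can be produced. The 1917 constructions of
Sierpi\'nski \cite{Sierpinski} and Lebesgue \cite{Lebesgue} came with
no algorithm. The algorithms of Turing \cite{Turing,BFP}, Schmidt
\cite{Schmidt}, and Levin \cite{Levin,AB} take exponential time or
more. Polynomial time was reached in 2013 by Becher, Heiber, and Slaman
\cite{BHS}, whose bound is barely more than quadratic, and
independently by Mayordomo \cite{Mayordomo} and by Figueira and Nies
\cite{FN}.

Lutz and Mayordomo \cite{LM} then reached $n\polylog n$, the
{\sl nearly linear time\/} of Gurevich and Shelah \cite{GS}. Their
algorithm is also {\sl online}: each new bit follows the previous one
after polylogarithmically many steps. Their proof starts from the
Schnorr--Stimm characterization of normality and Feder's universality
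theorem for Lempel-Ziv betting. It equips the Lempel-Ziv martingale of
each base with a savings account, transfers it to base $2$,
approximates it to high precision, and diagonalizes against a weighted
sum of the results.

In this paper we prove the same theorem, including the online bound,
by averaging over a small finite set. No martingales, compression,
exponential sums, or numerical approximations are involved.

The argument rests on one fact. Take any real number and add to it the
number written $0.0\ldots0www\ldots$ in base $b$, where $w$ is a random
word of length $L$. Then each later block of $L$ digits of the sum is
almost uniformly distributed. The blocks are far from independent, but
we only take the expectation of a sum over them. Since the fact holds
{\sl whatever number we start from}, it is unaffected if we also add
such shifts for other bases. One short word per base thus controls
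arbitrarily long stretches of digits in all these bases at once. To
pass from $N$ bits to $2N$ bits we need to examine at most $\log N$
candidates, and there is time to write each of them out in full in each
of the bases.

The surrounding framework comes from earlier work. The closest is
Levin's construction \cite{Levin,AB}, which also doubles the precision
at each stage by adding a small rational found by averaging, but
searches among exponentially many candidates. Schmidt \cite{Schmidt}
selects a candidate by minimizing a sum over bases. Becher, Heiber, and
Slaman \cite{BHS} test the digit counts of short blocks in a slowly
growing set of bases. Periodic expansions of rationals were used to
build numbers normal in a single base by Stoneham \cite{Stoneham} and
by Bailey and Crandall \cite{BC}, and exhaustive search of a small
sample space is a standard method of derandomization \cite{Luby}. What
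is new here, to our knowledge, is the sample space: a sum of
independent periodic shifts, one for each base.

Section \ref{sec:imbalance} reduces normality to counting single
digits. Section \ref{sec:shifts} proves the fact about periodic shifts
and a lemma about carries. Section \ref{sec:radix} recalls fast radix
conversion. Section \ref{sec:main} gives the algorithm and proves the
theorem, and Section \ref{sec:open} poses an open problem.

We count steps on a multitape Turing machine. A log-cost RAM, the model
of \cite{LM}, simulates each such step with logarithmic overhead, so
our bounds hold there as well. Logarithms are to base $2$.

\section{Imbalance}\label{sec:imbalance}

Let $\Sigma_b=\{0,\ldots,b-1\}$. For a real $y\ge0$ and $i\ge1$, the
base-$b$ digit of $y$ in {\sl position\/} $i$ is
$\floor{b^iy}\bmod b$. The {\sl base-$b$ expansion\/} of $y$ is the
sequence of these digits. We write $|w|$ for the length of a string $w$
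and $\#(d,w)$ for the number of times the digit $d$ occurs in it.

\begin{definition}
The {\sl imbalance\/} of a string $w$ over $\Sigma_b$ is
\[
\Delta(w)=\max_{d\in\Sigma_b}\Bigl|\#(d,w)-\frac{|w|}{b}\Bigr|.
\]
A number is {\sl simply normal\/} in base $b$ if the first $n$ digits
of its base-$b$ expansion have imbalance $o(n)$.
\end{definition}

Clearly $0\le\Delta(w)\le|w|$ and $\Delta(uv)\le\Delta(u)+\Delta(v)$.
The next two observations are classical.

\begin{observation}\label{obs:mean}
The average of $\Delta$ over $\Sigma_b^L$ is at most $\sqrt L$.
\end{observation}

\begin{proof}
For uniformly random $w\in\Sigma_b^L$, each of the $b$ counts
$\#(d,w)$ has mean $L/b$ and variance at most $L/b$. Hence
$(\mathrm E\,\Delta)^2\le\mathrm E\,\Delta^2\le b\cdot L/b=L$.
\end{proof}

\begin{observation}\label{obs:simple}
A number that is simply normal in every base is absolutely normal.
\end{observation}

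\begin{proof}
Fix $b$, a string $u\in\Sigma_b^m$, and $L\ge m$. Cut the base-$b$
expansion into blocks of length $L$. These are the base-$b^L$ digits,
so they are equidistributed over $\Sigma_b^L$. The occurrences of $u$
inside a single block therefore have limiting frequency
$b^{-m}(L-m+1)/L$, and the other occurrences have upper frequency at
most $(m-1)/L$. Let $L\to\infty$.
\end{proof}

\section{Periodic Shifts}\label{sec:shifts}

Throughout this section we fix integers $b\ge2$, $L\ge1$, and
$0\le m\le M$, and we put $c=b^L$. The $j$th {\sl block\/} of a real
$y\ge0$ is the string $w_j(y)\in\Sigma_b^L$ of its base-$b$ digits in
positions $(j-1)L+1,\ldots,jL$. Read as an integer, this block is the
$j$th base-$c$ digit of $y$. That is, it equals the integer $i$ for
which the fractional part of $c^{j-1}y$ lies in $[i/c,(i+1)/c)$.

\begin{definition}
The {\sl cost\/} of $y$ is
\[
C(y)=\sum_{m<j\le M}\Delta(w_j(y)).
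\]
\end{definition}

For $0\le a\le c-2$, the base-$c$ expansion of $a/((c-1)c^m)$ consists
of $m$ zeros followed by $aaa\ldots$ The following lemma says that, on
average, adding such a number makes the cost small. The number of
shifts does not depend on $M$.

\begin{lemma}\label{lem:shift}
For every real $y\ge0$,
\[
\frac1{c-1}\sum_{a=0}^{c-2}
C\Bigl(y+\frac{a}{(c-1)c^m}\Bigr)\le 2(M-m)\sqrt L.
\]
\end{lemma}

\begin{proof}
Write $y_a=y+a/((c-1)c^m)$ and fix $j>m$. Since
$c^{j-1-m}\equiv1\pmod{c-1}$,
\[
c^{j-1}y_a\equiv c^{j-1}y+\frac a{c-1}\pmod 1.
\]
For $a=0,\ldots,c-2$ these points are equally spaced modulo $1$, with
spacing $1/(c-1)>1/c$. No two of them lie in the same interval
$[i/c,(i+1)/c)$, so the blocks $w_j(y_a)$ are distinct. By Observation
\ref{obs:mean},
\[
\sum_{a=0}^{c-2}\Delta(w_j(y_a))\le\sum_{w\in\Sigma_b^L}\Delta(w)
\le c\sqrt L\le2(c-1)\sqrt L.
\]
Now sum over $m<j\le M$.
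\end{proof}

A tiny change in $y$ can alter many digits through a carry, but it
hardly alters the cost.

\begin{lemma}\label{lem:carry}
If $y,y'\ge0$ and $|y-y'|\le c^{-M}$, then $|C(y)-C(y')|\le L$.
\end{lemma}

\begin{proof}
The first $M$ blocks of $y$ are the $M$ lowest base-$c$ digits of the
integer $\floor{c^My}$, and likewise for $y'$. These two integers
differ by at most $1$. Adding $1$ to an integer turns a final, possibly
empty, run of digits $c-1$ into digits $0$ and changes one other digit.
The blocks that represent $c-1$ and $0$ are both constant strings, so
they have the same imbalance. Thus at most one term of the cost
changes, and it changes by at most $L$.
\end{proof}

\section{Radix Conversion}\label{sec:radix}

We use one result without proof: two $n$-bit integers can be
multiplied, or divided with remainder, in $n\polylog n$ steps
(Sch\"onhage and Strassen \cite{SS}; for the reduction of division to
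multiplication see \cite[Section 4.3.3]{Knuth}). It has the following
textbook consequence \cite[Section 1.7]{BZ}.

\begin{observation}\label{obs:radix}
Given an $n$-bit integer $A$ and a base $2\le b\le n$, the base-$b$
digits of $A$ can be computed in $n\polylog n$ steps, uniformly in $b$.
\end{observation}

\begin{proof}
Square repeatedly to find the least $i$ with $A<b^{2^i}$. Division by
$b^{2^{i-1}}$ splits the digits of $A$ into two halves, division by
$b^{2^{i-2}}$ splits each half in two, and so on. There are $O(\log n)$
rounds, and the numbers in each round have $O(n)$ bits in total.
\end{proof}

\section{Absolutely Normal Numbers}\label{sec:main}

We now give the algorithm. Stage $k$ starts from a number
$x_k\in[0,1)$ with $2^k$ bits after the binary point and appends $2^k$
more.

\begin{construction}\label{cons}
Let $x_1=0$ and output the bits $00$. For $k=1,2,\ldots$, {\sl stage\/}
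$k$ is as follows.
\begin{enumerate}
\item Let $N=2^k$, let $t=t_k$ be the largest positive integer with
$t^{t^5}\le k$, and let $L=t^4$.

\item For each base $2\le b\le t$, let $c_b=b^L$, and let $r_b$ be the
integer with
\begin{equation}\label{eq:r}
c_b^{r_b}\le 2^N<c_b^{r_b+1}.
\end{equation}
Let $C_b$ be the cost of Section \ref{sec:shifts} for this $b$ and $L$,
with $m=r_b+2$ and $M=2r_b$.

\item The {\sl candidates\/} are the numbers
\[
y=x_k+\sum_{b=2}^t\frac{a_b}{(c_b-1)\,c_b^{r_b+2}},
\qquad a_b\in\{0,\ldots,c_b-2\},
\]
one for each tuple $(a_2,\ldots,a_t)$. Let $y_k$ be the first
candidate, in lexicographic order of tuples, that minimizes
$\sum_{b=2}^tC_b(y)$.

\item Let $x_{k+1}=\floor{2^{2N}y_k}/2^{2N}$, and output its bits in
positions $N+1,\ldots,2N$.
\end{enumerate}
\end{construction}

When $t=1$ the sums are empty and $x_k$ is the only candidate. The
choice of $t$ gives $t_k\to\infty$, $t\le L\le k$, and
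\begin{equation}\label{eq:few}
\prod_{b=2}^tc_b\le (t^L)^t=t^{t^5}\le k.
\end{equation}
So there are at most $k$ candidates. Also $c_b^2\le k^2\le 2^N$, so
$r_b\ge2$ and $m\le M$, as Section \ref{sec:shifts} requires.

By \eqref{eq:r}, the term for base $b$ in a candidate is less than
$2^{-N}/c_b$, and $c_b\ge2^L\ge t$. Every candidate therefore lies in
$[x_k,x_k+2^{-N})$. It follows that $x_{k+1}$ has the same first $N$
bits as $x_k$, so the output bits represent the number
$x=\lim_kx_k$. Both $x$ and $y_k$ lie in $[x_{k+1},x_{k+1}+2^{-2N}]$,
whence
\begin{equation}\label{eq:close}
|x-y_k|\le2^{-2N}\le c_b^{-2r_b}\qquad(2\le b\le t).
\end{equation}

\begin{theorem}\label{thm:normal}
The number $x$ is absolutely normal, and the output of Construction
\ref{cons} is its binary expansion.
\end{theorem}

\begin{proof}
We first bound the cost of $x$ at a single stage.

\begin{claim}\label{claim:cost}
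At stage $k$ we have $C_b(x)\le 2N/t+L$ for all $2\le b\le t$.
\end{claim}

Choose the tuple $(a_2,\ldots,a_t)$ uniformly at random, and let $y$ be
the resulting candidate. For a given $b$, condition on all coordinates
other than $a_b$ and apply Lemma \ref{lem:shift}. Since $r_bL\le N$ by
\eqref{eq:r}, this gives
\[
\mathrm E\,C_b(y)\le2r_b\sqrt L\le\frac{2N}{\sqrt L}=\frac{2N}{t^2}.
\]
Hence $\sum_bC_b(y)$ has expectation at most $2N/t$, and so the
minimizer satisfies $\sum_bC_b(y_k)\le2N/t$. Costs are nonnegative, so
$C_b(y_k)\le2N/t$ for each $b$. The claim now follows from
\eqref{eq:close} and Lemma \ref{lem:carry}.

\medskip
Now fix a base $b$, and let $k_0$ be the first stage with
$t_{k_0}\ge b$. Put $n_k=\floor{2^k/\log b}$. Call the string of
base-$b$ digits of $x$ in positions $n_k+1,\ldots,n_{k+1}$ the $k$th
{\sl segment}.

\begin{claim}\label{claim:segment}
For $k\ge k_0$, every prefix of the $k$th segment has imbalance at most
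$\varepsilon_k2^k$, where $\varepsilon_k=2/t_k+5k/2^k$.
\end{claim}

Inequality \eqref{eq:r} and its square give
\[
r_bL\le n_k<(r_b+1)L,\qquad 2r_bL\le n_{k+1}<(2r_b+2)L.
\]
The blocks counted in $C_b$ fill positions $(r_b+2)L+1,\ldots,2r_bL$.
They thus fill the whole segment except for at most $2L$ digits at each
end. A prefix of the segment consequently consists of some of these
blocks and at most $4L$ other digits. By Claim \ref{claim:cost}, its
imbalance is at most $C_b(x)+4L\le2N/t+5L\le\varepsilon_k2^k$, as
claimed.

\medskip
If $k\ge k_0$ and $n_k<n\le n_{k+1}$, then by Claim
\ref{claim:segment} the first $n$ base-$b$ digits of $x$ have imbalance
at most
\[
n_{k_0}+\sum_{i=k_0}^k\varepsilon_i2^i.
\]
This is $o(2^k)$ because $\varepsilon_i\to0$, and hence $o(n)$ because
$n>2^k/\log b$. So $x$ is simply normal in every base, and it is
absolutely normal by Observation \ref{obs:simple}. In particular $x$ is
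irrational, so it has only one binary representation.
\end{proof}

It remains to count steps.

\begin{theorem}[Lutz and Mayordomo \cite{LM}]\label{thm:main}
An explicit algorithm outputs the binary expansion of an absolutely
normal number in online nearly linear time. That is, it outputs the
first $n$ bits within $n\polylog n$ steps, and it takes only
$\polylog n$ steps between the $n$th bit and the next.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:normal}, it suffices to carry out Construction
\ref{cons} within these bounds.

Consider stage $k$. By \eqref{eq:few} there are at most $k$ candidates
and at most $k$ bases, and each $c_b$ is at most $k$. We find $r_b$ by
writing $2^N$ in base $c_b$, where it has $r_b+1$ digits. Each
denominator $(c_b-1)c_b^{r_b+2}$ is at most $k^32^N$, so each candidate
is a fraction whose numerator and denominator have $O(kN)$ bits. To
evaluate $C_b(y)$ exactly, we compute the integer
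$\floor{c_b^{2r_b}y}$, write it in base $b$, and count digits block by
block in one pass. With powers computed by repeated squaring, the stage
consists of $k^{O(1)}$ arithmetic operations, radix conversions, and
counting passes on integers of $O(kN)$ bits. By Section
\ref{sec:radix}, there is thus a constant $e$ such that stage $k$ takes
at most $2^{k-1}k^e$ steps for all large $k$.

To spread the output evenly, store the $2^{k-1}$ bits produced by stage
$k-1$ and print them during stage $k$. Print one after every $k^e$
steps of that stage, and print any that remain when it ends. For large
$k$ the stored bits last until the end of the stage, so consecutive
bits are $k^{O(1)}$ steps apart, including the time spent on the clock.
If the $n$th bit is printed during stage $k$, then $n>2^{k-1}$. The
delay after it is therefore $\polylog n$, and summing the delays gives
the total bound.
\end{proof}

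\section{Open Problem}\label{sec:open}

Theorem \ref{thm:main} says nothing about the rate of convergence to
normality, and for our number $x$ the convergence is extremely slow.
The parameters were chosen to keep the proof short, and no base is even
examined before stage $2^{32}$. Better parameters would help, but with
only $\polylog N$ candidates the periods must have length
$O(\log\log N)$, and this limits what Lemma \ref{lem:shift} can give.
Becher, Scheerer, and Slaman \cite{BSS} asked whether polynomial time
is compatible with nearly optimal discrepancy. There is a similar
question for nearly linear time. Do there exist $\delta>0$ and a number
computable in nearly linear time whose first $n$ digits have imbalance
$O(n^{1-\delta})$ in every base, with the implied constant depending on
the base?

\end{document}
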